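\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Om}{|\Omega|}
\newcommand{\lam}{\lambda_1}
\newcommand{\eb}{\mathrm{e}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\vt}{\vartheta}
\newcommand{\zmax}{z_{\max}}
\newcommand{\qmax}{q_{\max}}
\newcommand{\vtm}{\vartheta_{\max}}
\newcommand{\etam}{\eta_{\max}}

\begin{document}

\title[A short proof of Rayleigh-B\'enard bounds]
{A short proof of algebraic bounds on the Rayleigh-B\'enard attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bounds of Cao, Jolly, Titi and Whitehead on the global attractor of the
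2D Rayleigh-B\'enard system with stress-free boundary conditions are given a
short proof. A single inequality for advection-diffusion equations is applied
to the temperature, the vorticity and the temperature gradient. It replaces
the phase plane analysis of the original argument, and places the attractor
under the original bounding curves. At fixed Prandtl number, the powers of the
Rayleigh number in the bounds on $\|\nabla\theta\|_{L^2}^2$, the palinstrophy
and $\|\Delta\theta\|_{L^2}^2$ drop from $2$, $3$, $14/3$ to $1$, $2$, $2$.
The constants do not depend on the aspect ratio.
\end{abstract}

\maketitle

\section{Introduction}

Explicit estimates on the global attractor of the 2D Rayleigh-B\'enard problem
go back to Foias, Manley and Temam \cite{FMT} (see also \cite{Temam}). Their
bounds, derived for no-slip walls, are exponential in the physical parameters.
For stress-free walls, Cao, Jolly, Titi and Whitehead \cite{CJTW} obtained
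algebraic bounds on two derivatives of both the velocity and the temperature.
They estimate three trilinear terms separately. Then, following \cite{DFJ10},
they solve five final value problems in two phase planes and assemble the
solutions into the boundaries of invariant regions. In this paper we prove
their theorem without that construction.

The starting point is that a steady, periodic solution of
$\partial_tv+u\cdot\nabla v-\sigma\Delta v=F$, with $\nabla\cdot u=0$,
satisfies
\[
\sigma\|\nabla v\|_{L^2}^2\le
\left(\|F\|_{L^2}+\|v\otimes\nabla u\|_{L^2}\right)\|v\|_{L^2}\;.
\]
Lemma \ref{parabola} shows that this persists for every solution that is
bounded for all $t\in\bbR$, if the expression in parentheses is replaced by
three times its supremum in time. The temperature, the vorticity and the
temperature gradient all solve equations of this type, and the three main
estimates are these three cases of the lemma. To control $v\otimes\nabla u$ we
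use the maximum principle in its pointwise form, together with an $L^4$ bound
on the vorticity. The one tool not already used in \cite{CJTW} is the classical
Calder\'on-Zygmund inequality in $L^4$.

Lemma \ref{parabola} is modeled on the parabola which bounds the attractor of
the periodic Navier-Stokes equations in the energy--enstrophy plane, due to
Foias, Jolly, Manley and Rosa \cite{FJMR} and studied further in \cite{DFJ05}.
That parabola was carried over to a semi-dissipative Boussinesq system in
\cite{BFL}. Higher order versions are considered in \cite{EB}, under an
assumption of statistical isotropy. In those works the trilinear term drops
out. Here it does not, and we absorb it into the force by an additional
integration by parts. The preparatory estimates are known. The periodic
extension is from \cite{FLT}, the maximum principle is as in \cite{FMT}, and
the energy stability argument goes back to \cite{Joseph}. Uniform $L^p$ bounds
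on the vorticity appear in \cite{DNN}, and our way of splitting the dissipation
in \eqref{Lp} is used in \cite{DJLW} to bound heat transport. We include the
short proofs.

The bounds are stated in Section \ref{StateSect} and proved in Section
\ref{AprioriSect}. In Section \ref{CurveSect} we check, by algebra alone, that
they imply the theorem of \cite{CJTW}, including its bounding curves. Section
\ref{NudgingSect} records their effect on the conditions for data assimilation.

\section{Preliminaries}\label{PrelimSect}

We consider the dimensionless system
\begin{subequations}\label{RB}
\begin{gather}
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p=\theta\eb_2\;,\qquad
\nabla\cdot u=0\;,\\
\partial_t\theta+u\cdot\nabla\theta-\kappa\Delta\theta=u_2\label{RBtheta}
\end{gather}
\end{subequations}
in $\Omega_0=(0,L)\times(0,1)$, with period $L$ in $x_1$ and with
$u_2=\partial_2u_1=\theta=0$ on the walls $x_2=0,1$. The Rayleigh and Prandtl
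numbers are $\Ra=1/(\nu\kappa)$ and $\Pra=\nu/\kappa$. As in \cite{FLT,CJTW}, we
extend $u_1,p$ evenly and $u_2,\theta$ oddly in $x_2$. The problem then becomes
periodic on $\Omega=(0,L)\times(-1,1)$, which has area $\Om=2L$. The vorticity
$\omega=\partial_1u_2-\partial_2u_1$ is odd in $x_2$ and solves
\begin{equation}\label{vort}
\partial_t\omega+u\cdot\nabla\omega-\nu\Delta\omega=\partial_1\theta\;.
\end{equation}

\subsection{Function spaces}

For scalars, vectors and tensors alike, $(\cdot,\cdot)$ and $|\cdot|$ denote
the inner product and norm of $L^2(\Omega)$, and $\|v\|=|\nabla v|$. Repeated
indices are summed. Let $V_0$ and $V_1$ be the spaces of periodic $H^1$
velocities (divergence-free) and temperatures with the above parities. In
keeping with \cite{CJTW}, we write $A_0u=-\Delta u$ and
$A_1\theta=-\Delta\theta$. By periodicity,
\[
|\nabla^2v|=|\Delta v|\;,\qquad \|v\|^2\le|v|\,|\Delta v|\;,\qquad
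|\omega|=\|u\|\;,\qquad \|\omega\|=|A_0u|\;.
\]
The average of $u_1$ is conserved, so for each $\alpha\in\bbR$ we work in
\[
W_\alpha=\Big\{(u,\theta)\in V_0\times V_1:\
\frac1{\Om}\int_\Omega u_1=\alpha\Big\}\;.
\]

\subsection{Three inequalities}

The Poincar\'e inequality
\begin{equation}\label{Poi}
\pi|\phi|\le|\partial_2\phi|
\end{equation}
holds if $\phi$ vanishes at $x_2=0,\pm1$, as $\theta$, $u_2$, $\omega$ and
$\omega^2$ do. It also holds if $\phi$ is periodic with zero mean on each
vertical segment. This covers $u_1-\alpha$, since
$\int_{-1}^1u_1\,\mathrm{d}x_2$ is independent of $x_1$ by incompressibility.

An integration by parts gives
\[
\|\nabla\theta\|_{L^4}^4
=-\int_\Omega\theta\,(\partial_i\theta\,\partial_i\theta\,\Delta\theta
+2\,\partial_i\theta\,\partial_j\theta\,\partial_i\partial_j\theta)
\le3\|\theta\|_{L^\infty}\|\nabla\theta\|_{L^4}^2|\Delta\theta|\;,
\]
and hence the Gagliardo-Nirenberg inequality
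\begin{equation}\label{GN}
\|\nabla\theta\|_{L^4}^2\le3\|\theta\|_{L^\infty}|A_1\theta|\;.
\end{equation}

Finally, there is an absolute constant $C_0$ such that
$\|\nabla^2\psi\|_{L^4}\le C_0\|\Delta\psi\|_{L^4}$ for all
$\psi\in C_c^\infty(\bbR^2)$ \cite[Corollary 9.10]{GT}. The same constant
serves for periodic $\psi$: apply the inequality to $\chi(x/R)\psi(x)$ for a
cutoff $\chi$, divide by $R^{1/2}$, and let $R\to\infty$. Taking $\psi$ to be
the stream function of $u-\alpha\eb_1$, we get
\begin{equation}\label{CZ}
\|\nabla u\|_{L^4}\le C_0\|\omega\|_{L^4}\;.
\end{equation}

\subsection{Functional setting}\label{SettingSect}

As in \cite{CJTW}, we take from the standard Galerkin theory \cite{FMT,Temam}
that \eqref{RB} generates a continuous semigroup $S(t)$ on $W_\alpha$, and that
solutions are smooth for $t>0$. We also use the usual smoothing property:
\begin{equation}\label{smooth}
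\text{$S(1)$ maps $L^2$-bounded subsets of $W_\alpha$ to bounded subsets of
every $H^k$.}
\end{equation}
To recall why, let $U=(u,\theta)$. The energy and Ladyzhenskaya inequalities
bound $U$ in $L^2(0,1;H^1)\cap L^4(0,1;L^4)$ in terms of $|U(0)|$. The product
estimate $\|U\otimes U\|_{H^k}\le C\|U\|_{L^4}\|U\|_{W^{k,4}}$, followed by
the Ladyzhenskaya and Young inequalities, gives
\[
\ddt\|U\|_{H^k}^2+\min(\nu,\kappa)\|U\|_{H^{k+1}}^2
\le C\big(1+\|U\|_{L^4}^4\big)\|U\|_{H^k}^2\;,
\]
with $C=C(k,L,\nu,\kappa)$. Then \eqref{smooth} follows from the uniform
Gronwall lemma by induction on $k$. None of these constants enters our bounds.

\section{Statement of result}\label{StateSect}

We write $X\lesssim Y$ if $X\le cY$ for a constant $c$ independent of $\nu$,
$\kappa$, $L$ and $\alpha$.

\begin{thm}\label{main}
The system \eqref{RB} has a global attractor $\cA_\alpha$ in $W_\alpha$. There
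is an absolute constant $C_1$ such that every $(u,\theta)\in\cA_\alpha$
satisfies
\begin{align}
\pi^2|u-\alpha\eb_1|^2\le\|u\|^2&\le\frac{\Om}{4\pi^2\nu^2}\;,\label{zbnd}\\
\|\theta\|^2&\le\Om\,\Ra\;,\label{vtbnd}\\
|A_0u|^2&\le\frac{3\Om^{1/2}}{\nu}
\Big(\Ra^{1/2}+\frac{C_0}{2\pi^2\nu^2}\Big)\|u\|\;,\label{qbnd}\\
|A_1\theta|^2&\le C_1\Om^{1/2}\Ra^{3/2}\|\theta\|\;.\label{etabnd}
\end{align}
In particular,
$|A_0u|^2\lesssim\Om(\Pra^{-1}\Ra^{3/2}+\Pra^{-2}\Ra^2)$ and
$|A_1\theta|^2\lesssim\Om\,\Ra^2$.
\end{thm}

The following consequence is Theorem 3.1 of \cite{CJTW}. In that paper
$\lam=\pi^2\min(1/4,L^{-2})$; we use only $0<\lam\le\pi^2$.

\begin{cor}\label{old}
With $f$ and $g$ as recalled in Section \ref{CurveSect}, every
$(u,\theta)\in\cA_\alpha$ satisfies
\begin{align}
|u|^2&\le\frac{\Om}{\nu^2\lam^2}+\alpha^2\Om\;,\qquad
\|u\|^2\le\zmax:=\frac{\Om}{\nu^2\lam}\;,\label{old1}\\
\|\theta\|^2&\le\vtm:=\Om\zmax\Ra\,\Pra
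+\Big(\frac{\Om}{\lam}\zmax\Ra\,\Pra\Big)^{1/2}\;,\label{old2}\\
|A_0u|^2&\le f(\|u\|^2)\lesssim\qmax:=\frac{\zmax^2}{\nu^2}
+\frac{\zmax^{1/2}\vtm^{1/2}}{\nu}\;,\label{old3}\\
|A_1\theta|^2&\le g(\|\theta\|^2)\lesssim\etam:=\frac{\zmax\vtm}{\kappa^2}
+\frac{\qmax^{2/3}\vtm}{\kappa^{4/3}\lam^{1/3}}
+\frac{\zmax}{\kappa^2\lam}\;.\label{old4}
\end{align}
\end{cor}

For fixed $L$ and $\Pra$, the quantities $\vtm$, $\qmax$ and $\etam$ grow like
$\Ra^2$, $\Ra^3$ and $\Ra^{14/3}$.

\section{A priori estimates}\label{AprioriSect}

\subsection{Maximum principle for the temperature}

In $\Omega_0$ the function $T=\theta+1-x_2$ solves
$\partial_tT+u\cdot\nabla T=\kappa\Delta T$, and equals $1$ or $0$ on the
walls. Let $\rho=T-\min\{1,\max\{0,T\}\}$. Then $\rho$ vanishes on the walls,
and $\theta-\rho$ takes values in $[-1,1]$. Multiplying the equation by $\rho$,
we obtain
\begin{equation}\label{maxpr}
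\frac12\ddt\int_{\Omega_0}\rho^2=-\kappa\int_{\Omega_0}\nabla\rho\cdot\nabla\rho
\le-\pi^2\kappa\int_{\Omega_0}\rho^2\;.
\end{equation}

\subsection{Bounds on the vorticity}

For $m=2,4$, multiply \eqref{vort} by $\omega^{m-1}$ and integrate by parts:
\[
\frac1m\ddt\int_\Omega\omega^m
+(m-1)\nu\int_\Omega\omega^{m-2}\big[(\partial_1\omega)^2+(\partial_2\omega)^2\big]
=-(m-1)\int_\Omega\theta\,\omega^{m-2}\partial_1\omega\;.
\]
We use Young's inequality to cancel the dissipation in $x_1$, and apply
\eqref{Poi} with $\phi=\omega^{m/2}$ to the dissipation in $x_2$. This leaves
\begin{equation}\label{Lp}
\frac1m\ddt\int_\Omega\omega^m+\frac{4(m-1)\pi^2\nu}{m^2}\int_\Omega\omega^m
\le\frac{m-1}{4\nu}\int_\Omega\theta^2\omega^{m-2}\;.
\end{equation}

By \eqref{maxpr}, \eqref{Lp} with $m=2$, and \eqref{Poi}, some $L^2$-bounded
subset of $W_\alpha$ absorbs all bounded subsets. By \eqref{smooth}, the
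closure of its image under $S(1)$ is a compact absorbing set. A continuous
semigroup with a compact absorbing set has a global attractor
\cite[Theorem I.1.1]{Temam}, which we call $\cA_\alpha$. Since
$\cA_\alpha=S(1)\cA_\alpha$, it is bounded in every $H^k$.

Each point of $\cA_\alpha$ lies on a solution that stays in $\cA_\alpha$ for
all $t\in\bbR$. From now on $(u,\theta)$ is such a solution. If $y$ is bounded
on $\bbR$ and $y'+ay\le b$ with $a>0$, then $y\le b/a$, by integration from
$-\infty$. Thus \eqref{maxpr} gives $\rho=0$, and then \eqref{Lp} with $m=2$
and $m=4$ gives in turn
\begin{equation}\label{basic}
\|\theta\|_{L^\infty}\le1\;,\qquad
|\omega|^2\le\frac{\Om}{4\pi^2\nu^2}\;,\qquad
\|\omega\|_{L^4}^4\le\frac{\Om}{4\pi^4\nu^4}\;.
\end{equation}
Together with \eqref{Poi}, this proves \eqref{zbnd}.

\subsection{Small Rayleigh numbers}

Let $\ell=\min(1,L/2)$. By incompressibility, $u_2$ has zero mean on each
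horizontal segment, so $2\pi|u_2|\le L|\partial_1u_2|$. Combined with
\eqref{Poi}, this gives $\pi|u_2|\le\ell\|u\|$. Hence
\[
\frac12\ddt\big(|u-\alpha\eb_1|^2+|\theta|^2\big)+\nu\|u\|^2+\kappa\|\theta\|^2
=2(u_2,\theta)
\le\frac{\ell\,\Ra^{1/2}}{\pi^2}\big(\nu\|u\|^2+\kappa\|\theta\|^2\big)\;.
\]
If $\ell^2\Ra<\pi^4$, it follows that $\cA_\alpha=\{(\alpha\eb_1,0)\}$, and all
our bounds on $u$ and $\theta$ hold trivially. We therefore assume that
$\ell^2\Ra\ge\pi^4$. As $\ell\le1$ and $\Om\ge4\ell$, we then have
\begin{equation}\label{large}
\Ra\ge1\;,\qquad\Om\,\Ra\ge4\pi^4\;,\qquad\Om^{3/2}\Ra\ge8\pi^4\;.
\end{equation}

\subsection{A parabola for advection-diffusion equations}

Let $v\otimes\nabla u$ denote the tensor with entries $v_k\partial_ju_i$.

\begin{lem}\label{parabola}
Let $\sigma>0$, and let $u$ be smooth, periodic and divergence-free. Suppose
that $v$ is a smooth, periodic, scalar or vector solution of
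\[
\partial_tv+u\cdot\nabla v-\sigma\Delta v=F\;,\qquad t\in\bbR\;,
\]
with $\sup_t\|v\|<\infty$. If $|F|+|v\otimes\nabla u|\le K$ for all $t$, then
\[
\sigma\|v\|^2\le3K|v|\qquad\text{for all }t\;.
\]
\end{lem}

\begin{proof}
Integrating by parts twice, and using $\nabla\cdot u=0$ each time, we find
\[
(u\cdot\nabla v,\Delta v)=-\int_\Omega\partial_ju_i\,\partial_iv\cdot\partial_jv
=\int_\Omega\partial_ju_i\;v\cdot\partial_i\partial_jv
\le|v\otimes\nabla u|\,|\Delta v|\;.
\]
Testing the equation with $-\Delta v$ and with $v$ therefore gives
\[
\ddt\|v\|^2\le-2\sigma|\Delta v|^2+2K|\Delta v|\;,\qquad
\ddt|v|\ge-\sigma\frac{\|v\|^2}{|v|}-K\ge-\sigma|\Delta v|-K\;,
\]
the second at times when $v\ne0$. Fix $M>3K/\sigma$ and set $G=\|v\|^2-M|v|$.
Whenever $G>0$, we have $v\neq0$ and $|\Delta v|\ge\|v\|^2/|v|>M$, so that
\begin{align*}
G'&\le-2\sigma|\Delta v|^2+(2K+\sigma M)|\Delta v|+KM\\
&\le-(\sigma M-3K)|\Delta v|\le-(\sigma M-3K)M\;.
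\end{align*}
If $G$ were positive at some time, it would thus remain positive at all earlier
times and tend to $+\infty$ as $t\to-\infty$. This is impossible, because
$G\le\|v\|^2$. So $G\le0$, and we let $M$ decrease to $3K/\sigma$.
\end{proof}

\subsection{Bound on the temperature gradient}

Take $v=\theta$, $\sigma=\kappa$ and $F=u_2$. By \eqref{Poi} and \eqref{basic},
\[
|u_2|+|\theta\,\nabla u|\le\frac43\|u\|\le\frac{\Om^{1/2}}{3\nu}=:K\;.
\]
Since $|\theta|\le\Om^{1/2}$, the lemma gives \eqref{vtbnd}.

\subsection{Palinstrophy bound}

Take $v=\omega$, $\sigma=\nu$ and $F=\partial_1\theta$. By \eqref{CZ},
\eqref{vtbnd} and \eqref{basic},
\[
|\partial_1\theta|+|\omega\,\nabla u|\le\|\theta\|+C_0\|\omega\|_{L^4}^2
\le\Om^{1/2}\Big(\Ra^{1/2}+\frac{C_0}{2\pi^2\nu^2}\Big)=:K\;.
\]
The lemma gives \eqref{qbnd}.

\subsection{A bound on $|A_1\theta|$}

Take $v=\nabla\theta$ and $\sigma=\kappa$. Differentiating \eqref{RBtheta}
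shows that $F=\nabla u_2-(\partial_i\theta)\nabla u_i$. Let
\[
N=\max\Big\{\Om\,\Ra^2,\ \sup_t|A_1\theta|^2\Big\}<\infty\;.
\]
By \eqref{GN}, \eqref{CZ}, \eqref{basic}, and the fact that $N\ge\Om$,
\[
|F|+|v\otimes\nabla u|\le\|u\|+2\|\nabla u\|_{L^4}\|\nabla\theta\|_{L^4}
\lesssim\frac{\Om^{1/4}N^{1/4}}{\nu}\;.
\]
The lemma and \eqref{vtbnd} give
\begin{equation}\label{Nineq}
|A_1\theta|^2\lesssim\Om^{1/4}\Ra\,N^{1/4}\|\theta\|
\le(\Om\,\Ra^2)^{3/4}N^{1/4}\;.
\end{equation}
Taking the supremum in time, we get $N\lesssim\Om\,\Ra^2$. With this, the first
inequality in \eqref{Nineq} becomes \eqref{etabnd}, and Theorem \ref{main} is
proved. \qed

\section{The bounding curves}\label{CurveSect}

We now deduce Corollary \ref{old}. Since $\lam\le\pi^2$ and
$|u|^2=|u-\alpha\eb_1|^2+\alpha^2\Om$, the estimate \eqref{zbnd} gives
\eqref{old1}, and in fact $\|u\|^2\le\zmax/4$. Since $\Ra\,\Pra=\kappa^{-2}$, we
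have by \eqref{large}
\begin{equation}\label{vtlow}
\vtm\ge\frac{\Om\zmax}{\kappa^2}=\frac{\Om^2\Ra^2}{\lam}\ge4\pi^2\Om\,\Ra\;,
\end{equation}
so \eqref{vtbnd} gives \eqref{old2}.

The functions $f$ and $g$ involve constants $c_2$ and $c_4$. In \cite{CJTW}
these are unspecified constants in upper estimates, and so may be increased
freely. We fix any absolute constants $c_2\ge C_0/\pi^2$ and $c_4\ge C_1^2$.
The formulas below are those of \cite[Sections 4.5, 4.6]{CJTW}, with the
junction values substituted.\footnote{We correct two misprints in the arXiv
version. The factor in $q_0$ is $2/\nu$, as it is when $q_0$ is used later in
that paper. The power of $\eta_1$ in $g_2$ is $3/4$, as required by
$g_2(\vt_1)=\eta_1$. Also, $\alpha$ denotes the average of $u_1$, as in the
proof given there.}

\subsection{The curve $f$}

Set $q_0=2(\zmax\vtm)^{1/2}/\nu$ and $q_*=(c_2\zmax/(2\nu))^2$, so that
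$q_0+q_*\lesssim\qmax$. Define $z_1$ and $z_2$ by
\[
\Big(\frac{z_1}{\zmax}\Big)^{4/3}=\frac35+\frac25\Big(\frac{q_0}{q_*}\Big)^{2/3}\;,
\qquad z_2=\frac{25}{64}z_1\;.
\]
The curve of \cite{CJTW} is
\[
f(z)=\begin{cases}
\big[\frac32q_*^{2/3}\big(1-(z/\zmax)^{4/3}\big)+q_0^{2/3}\big]^{3/2}\;,
&z_1\le z\le\zmax\;,\\[3pt]
(c_2/\nu)^2\big[\frac52(z_1z)^{1/2}-2z\big]^2\;,&z_2\le z\le z_1\;,\\[3pt]
(c_2/\nu)^2\big[\frac{16}5z_2^{5/6}z^{1/6}-\frac65z\big]^2\;,&0\le z\le z_2\;.
\end{cases}
\]
Its construction presupposes that $z_1\le\zmax$, that is, $q_0\le q_*$. To
cover all parameters, we put $f(z)=q_0(z/\zmax)^{1/2}$ when $q_0>q_*$. In both
cases $f\lesssim q_0+q_*\lesssim\qmax$ on $[0,\zmax]$, by inspection.

Let $z=\|u\|^2$. From \eqref{vtlow} and \eqref{large} we have
\[
\frac{(\zmax\Om\,\Ra)^{1/2}}{\nu}\le\frac{q_0}{4\pi}\;,\qquad
q_0q_*\ge\frac{c_2^2\Om^{3/2}\Ra}{2\lam^2}\,\frac{\Om\zmax}{\nu^6}
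\ge4c_2^2\,\frac{\Om\zmax}{\nu^6}\;.
\]
Inserting these in \eqref{qbnd}, we find
\[
|A_0u|^2\le\Big(\frac{3q_0}{4\pi}+\frac{3C_0(q_0q_*)^{1/2}}{4\pi^2c_2}\Big)
\Big(\frac z{\zmax}\Big)^{1/2}
\le\max(q_0,q_*)\Big(\frac z{\zmax}\Big)^{1/2}\;.
\]
If $q_0>q_*$, this is \eqref{old3}. If $q_0\le q_*$, then
$z\le\zmax/4<z_2\le\zmax$, because $\frac{25}{64}(\frac35)^{3/4}>\frac14$. Only
the last branch of $f$ is then involved, and as $z\le z_2^{5/6}z^{1/6}$,
\[
f(z)\ge\Big(\frac{2c_2z_2}{\nu}\Big)^2\Big(\frac z{z_2}\Big)^{1/3}
\ge q_*\Big(\frac z{\zmax}\Big)^{1/2}\ge|A_0u|^2\;.
\]

\subsection{The curve $g$}

Here $g=\max\{g_1,g_2,g_3\}$, where
\begin{gather*}
g_3(\vt)=\frac{\zmax}{\kappa^2}\Big(c_4\vt+\frac4{\lam}\Big)\;,\qquad
g_1(\vt)=g_3(\vtm)+4^{-1/3}\gamma\,(\vtm-\vt)\;,\\
g_2(\vt)=\gamma\vt\big[4-3(\vt/\vt_1)^{1/4}\big]^{4/3}\;,\qquad
\gamma=\Big(\frac{2c_4}{\kappa\lam^{1/4}}\Big)^{4/3}\qmax^{2/3}\;,
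\end{gather*}
and $\vt_1$ solves $g_1(\vt_1)=\gamma\vt_1$. On $[0,\vtm]$ we have
$g\lesssim g_3(\vtm)+\gamma\vtm\lesssim\etam$. For $\vt=\|\theta\|^2$, the
arithmetic-geometric mean inequality, \eqref{large} and \eqref{etabnd} give
\[
g(\vt)\ge g_3(\vt)\ge\frac{4c_4^{1/2}\Om\,\Ra^2}{\lam^{3/2}}\|\theta\|
\ge c_4^{1/2}\Om^{1/2}\Ra^{3/2}\|\theta\|\ge|A_1\theta|^2\;.
\]
This proves \eqref{old4} and completes the proof of Corollary \ref{old}. \qed

\section{Implications for data assimilation}\label{NudgingSect}

The algorithm of \cite{FLT} nudges \eqref{RB} with strength $\mu$ toward
observations of $u_1$ made at a resolution $h$ with $\mu h^2\lesssim\nu$. As
recalled in \cite[Section 5]{CJTW}, the error decays in $H^1\times L^2$ if
$\mu\ge K_1$, and in $H^1\times H^1$ if $\mu\ge K_2$, where
\[
K_1\sim\frac1{\kappa\lam}+\frac1{\nu\kappa^2}+\frac1\kappa+\frac{|A_0u|^2}{\nu}\;,
\qquad K_2\sim K_1+\frac{\|\theta\|^2|A_1\theta|^2}{\kappa}\;.
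\]
For fixed $L$ and $\Pra$, Corollary \ref{old} bounds these thresholds on the
attractor by $O(\Ra^{7/2})$ and $O(\Ra^{43/6})$. Theorem \ref{main} lowers the
bounds to $O(\Ra^{5/2})$ and $O(\Ra^{7/2})$. We do not claim that these powers
are sharp.

\end{document}
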